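\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\newcommand{\E}{\mathcal E}
\renewcommand{\L}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\n}{\nabla}
\newcommand{\wto}{\rightsquigarrow}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cd}{cd}

\begin{document}

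\title[Vanishing of the half-kernel]{Vanishing of the half-kernel of a Dirac operator without non-degeneracy of the curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman proved that one half of the kernel of a Dirac operator vanishes after twisting by a large power of a line bundle $\L$ with everywhere non-degenerate curvature. We replace this pointwise hypothesis by the topological one $\int_Mc_1(\L)^n\ne0$, where $2n=\dim M$. The vanishing then holds for all connections on $\L$ outside a set of infinite codimension, and this set may be non-empty. In dimension at least four we compute both half-kernels, for a generic connection, for every non-zero power of $\L$. These results come from a bound on the codimension of the loci where the kernel jumps.

We also extend Braverman's theorem, with no genericity assumption, to curvature forms which degenerate transversally with corank two.
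\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Kodaira vanishing theorem has a counterpart which needs no complex structure. It was found by Borthwick and Uribe \cite{BU} for almost K\"ahler manifolds, and Braverman \cite{Br1} gave it the following general form. Let $\E=\E^+\oplus\E^-$ be a self-adjoint Clifford module over a compact oriented Riemannian manifold $M$ of dimension $2n$. Let $\L$ be a Hermitian line bundle with a connection of curvature $F^\L$, and let $D_k^\pm$ be the two halves of the Dirac operator on $\E\otimes\L^k$. If $(iF^\L)^n>0$ at every point, then $\Ker D_k^-=0$ for $k\gg0$ \cite[Theorem~3.2]{Br1}.

Ma and Marinescu \cite{MM} gave a short proof of this theorem together with a spectral gap. There are versions for coverings \cite{Br2,MM} and for Riemannian foliations \cite{Ko}. In all of them the curvature is non-degenerate, or transversally so. On a Riemann surface, Marinescu and Savale \cite{MS} allowed semi-positive curvature vanishing to finite order.

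Non-degeneracy forces $M$ to be symplectic, while the index theorem only detects the sign of $\int_Mc_1(\L)^n$. Our main result (Theorem~\ref{T:main}) says that this sign is almost enough: \emph{if $\int_Mc_1(\L)^n>0$, then $\Ker D_k^-=0$ for $k\gg0$, for all connections on $\L$ outside a set of infinite codimension.} The exceptional set cannot be removed, even if $(iF^\L)^n\ge0$ everywhere (Subsection~\ref{SS:ex}).

Braverman \cite[Remark~3.4]{Br1} asked for an effective estimate of the least power at which the vanishing sets in. For generic connections we find its exact value. Decompose $\E$ into irreducible parallel submodules. We prove (Theorem~\ref{T:exact}) that \emph{if $n\ge2$, then for a generic connection on $\L$ and every $k\neq0$ the kernel on each summand is as small as its index allows.} Both results follow from Theorem~\ref{T:BN}: \emph{for irreducible $\E$, the connections for which the half-kernels have dimensions $p$ and $q$ form a set of real codimension at least $2pq$.} This is the codimension of the corresponding stratum among all Fredholm operators.

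We also give a criterion which applies to an individual connection and contains Braverman's theorem (Theorem~\ref{T:deg}): \emph{the vanishing holds if $(iF^\L)^n\ge0$, the corank of $F^\L$ is at most two, and the degeneracy set is transversal to the kernel of $F^\L$.}

Generic connections were studied by Anghel \cite{An} and Maier \cite{Mai}, and recently by Lindstr\"om \cite{Li}, using first order perturbation theory. As far as we know, minimality of the kernel for a generic connection was known only in dimension at most four, even for a $\mathrm{spin}^c$ Dirac operator. For the untwisted operator and a generic \emph{metric} it holds in all dimensions \cite{ADH}; see \cite{AD} for codimension estimates in dimensions two and four. Wendl \cite{We} and Doan and Walpuski \cite{DW} obtain the expected codimension for families of elliptic operators which allow essentially all zero order perturbations and satisfy Petri's condition. We have neither property, since only a scalar $1$-form varies.

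Our proof uses rapidly oscillating perturbations to imitate, first, an arbitrary odd Clifford potential, and then a change of the metric. Changes of the metric allow us to make the connection flat near a few loops which carry its holonomy. There the second variation of the kernel can be computed.

\subsection*{Contents}
Section~\ref{S:prel} fixes the notation, and Section~\ref{S:main} contains the statements and examples. In Section~\ref{S:proof} we deduce the generic vanishing theorems from three propositions. These are proved in Sections~\ref{S:osc}, \ref{S:red} and \ref{S:flat}. Section~\ref{S:deg}, which is independent of Sections~\ref{S:proof}--\ref{S:flat}, proves Theorem~\ref{T:deg}.

\section{Clifford modules and Dirac operators}\label{S:prel}

We follow the conventions of \cite{BGV,Br1}. All data are smooth.

\subsection{Clifford modules}
Let $(M,g)$ be a closed connected oriented Riemannian manifold of dimension $2n$, and let $C=C^+\oplus C^-$ be its complexified Clifford bundle. We write $c(\alpha)$ for the section of $C$ corresponding to a form $\alpha$, so that $c(\xi)^2=-|\xi|^2$ for $\xi\in T^*M$.

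Let $\E$ be a self-adjoint Clifford module, graded by the chirality operator and endowed with a Hermitian Clifford connection $\n^\E$. Locally $\E=S\otimes W$, where $S=S^+\oplus S^-$ is a spinor bundle, and
\[
 C=\End S,\qquad C^-=\Hom(S^+,S^-)\oplus\Hom(S^-,S^+).
\]
Let $\L$ be a Hermitian line bundle and let $\A$ be the affine space of Hermitian connections on $\L$, with the $C^\infty$ topology. Each $\n^\L\in\A$ defines a Dirac operator $D_k$ on $\E\otimes\L^k$, with restrictions $D_k^\pm$ to $\E^\pm\otimes\L^k$. Replacing $\n^\L$ by $\n^\L+ia$ adds $ik\,c(a)$ to $D_k$.

\subsection{Irreducible modules}
We call $\E$ \emph{irreducible} if no proper non-zero subbundle is preserved by both $C$ and $\n^\E$. A $\mathrm{spin}^c$ bundle, i.e., a module of rank $2^n$, is irreducible. Twisting by a line bundle preserves irreducibility. By Burnside's theorem, $\E$ is irreducible if and only if $C_{x}$ and the holonomy group at a point $x$ generate the algebra $\End\E_{x}$.

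Taking orthogonal complements, we can always write $\E=\bigoplus_j\E_j$ with $\E_j$ parallel and irreducible. Let $\iota_j(k)$ be the index of $D_k^+$ on $\E_j\otimes\L^k$. By the index theorem it is a polynomial in $k$, independent of $\n^\L$, and
\begin{equation}\label{E:ind}
 \iota_j(k)=\frac{\rk\E_j}{2^n\,n!}\,k^n\int_Mc_1(\L)^n+O(k^{n-1}).
\end{equation}

\subsection{Unique continuation}
Let $T$ be a first order operator with the symbol of a Dirac operator, or of one of its halves, on a connected manifold. A solution of $Tu=0$ which vanishes to infinite order at one point vanishes identically. This is Aronszajn's theorem \cite{Ar} applied to $T^*T$.

\subsection{Codimension}
By a submanifold of $\A$ of codimension $d$ we mean the zero set of a smooth map from an open subset of $\A$ to $\RR^d$ whose differential is onto at every zero. A subset of $\A$ has \emph{codimension at least $d$} if it is covered by countably many submanifolds of codimension at least $d$. It has \emph{infinite codimension} if this holds for all $d$.

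By Sard's theorem, a set of codimension at least $d$ is avoided by a residual set of smooth maps $Y\to\A$, for any compact manifold $Y$ with $\dim Y<d$. In particular, a set of positive codimension is meagre.

\section{Vanishing theorems and their applications}\label{S:main}

Our main result is the following.

\begin{Thm}\label{T:main}
Suppose that $\int_Mc_1(\L)^n>0$. There is a set of infinite codimension in $\A$ such that, for every connection outside it,
\[
 \Ker D_k^-=0\qquad\text{for}\qquad k\gg0 .
\]
If $\int_Mc_1(\L)^n<0$, the same holds for $D_k^+$.
\end{Thm}

Thus in a generic finite-dimensional family of connections \emph{every} member satisfies the conclusion of Braverman's theorem. In dimension at least four there is a statement for each power separately, with no assumption on $c_1(\L)$.

\begin{Thm}\label{T:exact}
Let $n\ge2$ and $k\ne0$. For all connections on $\L$ outside a closed set of codimension at least $2+2\min_j|\iota_j(k)|$,
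\begin{equation}\label{E:exact}
 \dim\Ker D_k^\pm=\sum_j\max\big(\pm\iota_j(k),\,0\big).
\end{equation}
\end{Thm}

For any connection the left side of \eqref{E:exact} is at least the right side. Intersecting over $k$, we obtain the optimal range of powers.

\begin{Cor}\label{C:range}
Let $n\ge2$. For a residual set of connections on $\L$ the following holds for all $k\ne0$ simultaneously: $\Ker D_k^-=0$ if and only if $\iota_j(k)\ge0$ for all $j$.
\end{Cor}

For the spinor bundle of a spin manifold the condition reads $\int_M\hat A(M)\,e^{kc_1(\L)}\ge0$. Both theorems are consequences of the next one.

\begin{Thm}\label{T:BN}
Let $n\ge2$, let $k\neq0$, and let $\E$ be irreducible. Then the set
\[
 \A_{p,q}=\{\n^\L\in\A:\ \dim\Ker D_k^+=p,\ \dim\Ker D_k^-=q\}
\]
has codimension at least $2pq$.
\end{Thm}

\subsection{Degenerate curvature}
Now fix a connection $\n^\L$. Set $\omega=iF^\L$, and let $M_0$ be the set of points where $\omega$ is degenerate.

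\begin{Thm}\label{T:deg}
Suppose that $\omega^n\ge0$ and $\rk\omega\ge2n-2$ everywhere. Suppose also that $M_0$ is covered by countably many locally closed smooth hypersurfaces $Y_i$ such that $\Ker\omega_x\not\subset T_xY_i$ for all $x\in M_0\cap Y_i$. Then the lowest eigenvalue of $D_k^2$ on $\E^-\otimes\L^k$ tends to infinity with $k$. In particular, $\Ker D_k^-=0$ for $k\gg0$.
\end{Thm}

Braverman's theorem is the case $M_0=\emptyset$, after reversing the orientation if necessary. The hypotheses also hold for the pull-back of a symplectic form to a cyclic cover branched along a symplectic submanifold. For $n=1$ they hold if $\omega\geq0$ vanishes to finite order, as in \cite{MS}.

\subsection{Examples}\label{SS:ex}
a. Let $M$ be the blow-up of $\CC P^2$ at a point, with a K\"ahler metric and exceptional curve $E$. Let $\L$ be the pull-back of $\cO(1)$ with its Fubini--Study connection, and let $\E=\Lambda^{0,*}\otimes\cO(2E)$ with a Chern connection. Then $\Ker D_k^-=H^1(M,\L^k(2E))$. For $k\ge0$ the bundle $\L^k$ has no higher cohomology. The restrictions of $\L^k(E)$ and $\L^k(2E)$ to $E$ have degrees $-1$ and $-2$, so the exact sequences of restriction to $E$ give
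\[
 \dim\Ker D_k^-=\dim H^1(\CC P^1,\cO(-2))=1\qquad\text{for all }k\ge0 .
\]
Here $\omega^2>0$ off $E$, and $\Ker\omega=TE$ along $E$. Hence the exceptional set in Theorem~\ref{T:main} can be non-empty, and transversality cannot be dropped from Theorem~\ref{T:deg}. Products with $\CC P^{n-2}$ give examples for all $n\geq2$.

b. The assumption $n\ge2$ in Theorems~\ref{T:exact} and \ref{T:BN} is necessary. On $\CC P^1$ take $\E=\Lambda^{0,*}\otimes(\cO\oplus\cO(-2))$, with a Hermitian metric on $\cO\oplus\cO(-2)$ whose Chern connection is irreducible, and let $\deg\L=0$. Both half-kernels are one-dimensional for every $\n^\L$.

\begin{Rem}
We do not claim that the sets $\A_{p,q}$ are smooth or non-empty. Nor do we describe the exceptional connections: Theorem~\ref{T:deg} is only a sufficient condition, and it gives no bound for $k$.
\end{Rem}

\subsection{The scheme of the proof}
We work with complex perturbations and measure the local codimension of the set where the kernel does not drop. Three steps show that it equals $2pq$.

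First, the codimension is the same for $1$-forms as for all sections of $C^-$. The mechanism is the one by which oscillating controls produce Lie brackets, cf.\ \cite{KJ}.

Second, we move, without increasing the codimension, to a nearby operator whose connection is flat and irreducible on an open set. This uses laminates, as in homogenization theory \cite{Ta}, and Nash's decomposition of a metric into primitive ones \cite{Na}.

Third, for that operator every component of the second variation has infinite rank. The reduction to a polynomial identity is modelled on Wendl's treatment of Petri's condition \cite{We}. That quadrics of large rank form a complete intersection is a known principle, cf.\ \cite{AH}.

\section{Proof of the generic vanishing theorems}\label{S:proof}

\subsection{The set $\Sigma$}\label{SS:Sigma}
Until Subsection~\ref{SS:prBN}, and in Sections~\ref{S:osc}--\ref{S:flat}, we assume that $n\ge2$ and that $\E$ is irreducible. Let $D$ be its Dirac operator, and set $p=\dim\Ker D^+$, $q=\dim\Ker D^-$.

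An \emph{operator} will mean an elliptic first order differential operator on $\E$ which interchanges $\E^+$ and $\E^-$. It need not be self-adjoint. We use the norm topology of maps $H^1\to L^2$. Let $\Sigma$ be the closed set of operators $T$ with $\dim\Ker T\ge p+q$.

A family is called holomorphic if its coefficients are smooth in all variables and holomorphic in the parameters. The parameters for which such a family lies in $\Sigma$ form an analytic set.

Let $\V=\Gamma(M,C^-)$. For odd $j$, let $\V_j\subset\V$ be the span of the sections $c(\alpha)$, where $\alpha$ is a complex form of odd degree at most $j$. Thus $\V_{2n-1}=\V$.

Let $T\in\Sigma$ be close to $D$. By semicontinuity and invariance of the index, $T^+$ has kernel and cokernel of dimensions $p,q$, and $T^-$ of dimensions $q,p$. Let $\pi$ be the orthogonal projection onto $\Ker T^*$ and let $G$ be the Green operator of $T$. For $V\in\V$ small in the uniform norm, $T+V\in\Sigma$ if and only if
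\begin{equation}\label{E:Phi}
 \Phi(V):=\pi V(1+GV)^{-1}\big|_{\Ker T}=0 .
\end{equation}
The map $\Phi$ is holomorphic. It takes values in the space $\cH$ of odd linear maps $\Ker T\to\Ker T^*$, and $\dim\cH=2pq$.

\subsection{Slices}
We use the following facts about complex analytic sets \cite{Ch}.
\begin{enumerate}
\item[(A1)] A compact analytic subset of an open ball is finite.
\item[(A2)] The codimension of a germ at $0$ is the largest dimension of a linear subspace which meets it only at $0$. Every subspace of this dimension in a non-empty Zariski open set does so.
\item[(A3)] The preimage of a germ of codimension $r$ under a holomorphic germ has codimension at most $r$.
\item[(A4)] The image of an analytic set under a proper holomorphic map with finite fibers is analytic, of the same dimension.
\end{enumerate}
Let $T\in\Sigma$. A finite-dimensional complex subspace $Z\subset\V$ is a \emph{slice} at $T$ if $0$ is isolated in $\{z\in Z:T+z\in\Sigma\}$. For a complex subspace $\V'\subset\V$, let $\cd(T,\V')$ be the largest dimension of a slice contained in $\V'$. By \eqref{E:Phi} it is at most $2pq$ when $T$ is close to $D$.

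\begin{Lem}\label{L:germ}
Let $T\in\Sigma$ and let $\psi:(\CC^l,0)\to(\V',0)$ be a holomorphic germ. Assume that $\psi$ is a polynomial or that $\V'=\V$. Then the set $\{y:T+\psi(y)\in\Sigma\}$ has codimension at most $\cd(T,\V')$ at $0$.
\end{Lem}

\begin{proof}
Let $d$ be this codimension. By (A2) we may assume that $l=d$ and that $T+\psi(y)\notin\Sigma$ on a small sphere centered at $0$. This remains true if $\psi$ is replaced by a Taylor polynomial of high degree, and then $0$ is still isolated by (A1). Now $\psi$ takes values in a finite-dimensional space $F\subset\V'$. By (A3), the set $\{z\in F:T+z\in\Sigma\}$ has codimension at least $d$ at $0$. By (A2), $F$ contains a slice of dimension $d$.
\end{proof}

\subsection{Admissible connections}
A Hermitian connection $\n$ on $\E$ is \emph{admissible} if $[\n,c(\xi)]=c(\n^T\xi)$ for some metric connection $\n^T$ on $T^*M$, which may have torsion. For an automorphism $b$ of $TM$ set
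\[
 D(b,\n)=\sum_jc_j\n_{e_j},\qquad e_j=bf_j,\quad c_j=c(f^j),
\]
where $(f_j)$ is any local $g$-orthonormal frame and $(f^j)$ is the dual frame. Then $(e_j)$ is an arbitrary orthonormal frame of the metric $g_b=g(b^{-1}\cdot,b^{-1}\cdot)$. We have $D=D(1,\n^\E)$.

We say that $\n$ is \emph{flat and irreducible on $U$} if $U\subset M$ is open and connected, $\n$ is flat on $U$, and for some $x_0\in U$ the algebra $\End\E_{x_0}$ is generated by $C_{x_0}$ and the holonomy of loops in $U$.

The three steps of the proof are the following propositions.

\begin{Prop}\label{P:osc}
$\cd(D,\V_1)=\cd(D,\V)$.
\end{Prop}

\begin{Prop}\label{P:red}
Every neighborhood of $D$ contains an operator $T=D(1,\n)+V\in\Sigma$ with $\cd(T,\V)\le\cd(D,\V)$, where $V\in\V$ and $\n$ is an admissible connection which is flat and irreducible on some open set.
\end{Prop}

\begin{Prop}\label{P:flat}
Let $T=D(1,\n)+V\in\Sigma$ be close to $D$, where $V\in\V$ and $\n$ is admissible, and is flat and irreducible on some open set. Then $\cd(T,\V)=2pq$.
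\end{Prop}

Together they give
\begin{equation}\label{E:key}
 \cd(D,\V_1)=2pq .
\end{equation}

\subsection{Proof of Theorem~\ref{T:BN}}\label{SS:prBN}
We may assume that $d:=2pq>0$. Fix a point of $\A_{p,q}$ and apply \eqref{E:key} to the module $\E\otimes\L^k$. A slice of dimension $d$ lies in the complexification of a finite-dimensional space of real $1$-forms. Real subspaces are Zariski dense in the Grassmannian. Hence, by (A2), there is a $d$-dimensional space $Z$ of \emph{real} $1$-forms whose complexification gives a slice.

Write a $1$-form as $a=z+y$ with $z\in Z\otimes\CC=\CC^d$ and $y$ orthogonal to $Z$ in $L^2$. Set $\Psi(z,y)=\Phi(ik\,c(a))$. The map $\Psi(\cdot,0)$ from $\CC^d$ to $\cH\cong\CC^d$ has an isolated zero at $0$. For small $y$, the map $\Psi(\cdot,y)$ therefore has a constant number $\mu$ of zeros $z^{(1)},\dots,z^{(\mu)}$ in a fixed small ball, counted with multiplicity. The sum of any holomorphic function over these zeros is a residue integral \cite[Ch.~5]{GH}, so it is holomorphic in $y$. Thus the monic polynomials
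\[
 P_j(t,y)=\prod_{\nu=1}^{\mu}\big(t-z_j^{(\nu)}(y)\big),\qquad j=1,\dots,d,
\]
have coefficients holomorphic in $y$.

Now let $t$ and $y$ be real and set $R_j=\operatorname{Re}P_j$. Near the chosen point, $\A_{p,q}$ lies in the set where $R_j(z_j,y)=0$ for all $j$. A root of a monic polynomial is a simple root of one of its derivatives. So this set is covered by the finitely many sets
\[
 \big\{\partial_t^{r_j}R_j(z_j,y)=0,\ \ \partial_t^{r_j+1}R_j(z_j,y)\ne0\ \text{ for all }j\big\},\qquad 0\le r_j<\mu .
\]
Each of them is a submanifold of codimension $d$. Since $\A$ is second countable, the theorem follows.\qed

\subsection{Proof of Theorems~\ref{T:exact} and \ref{T:main}}
Let $\E$ be arbitrary and $n\ge2$. Formula \eqref{E:exact} fails exactly when, for some $j$, both half-kernels on $\E_j\otimes\L^k$ are non-zero. This is a closed condition. If these half-kernels have dimensions $p,q\ge1$, then $|p-q|=|\iota_j(k)|$, so $pq\ge1+|\iota_j(k)|$. Theorem~\ref{T:exact} now follows from Theorem~\ref{T:BN}.

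Suppose that $\int_Mc_1(\L)^n>0$ and fix $d>0$. By \eqref{E:ind} there is $k_0>0$ such that $\iota_j(k)\ge d$ for all $j$ and all $k\ge k_0$. If $\Ker D_k^-\ne0$ for infinitely many positive $k$, then \eqref{E:exact} fails for some $k\ge k_0$. So these connections form a set of codimension at least $2d$, for every $d$. The case of a negative integral is symmetric.

Finally, let $n=1$. Then $M$ is a Riemann surface, and $\Ker D_k^+$, $\Ker D_k^-$ are the groups $H^0$, $H^1$ of a holomorphic bundle $W\otimes\L^k$. For large $k$ the second vanishes if $\deg\L>0$, and the first if $\deg\L<0$. The exceptional set is empty in this case.\qed

\section{Oscillating potentials. Proof of Proposition~\ref{P:osc}}\label{S:osc}

\subsection{Weak limits of operators}
We write $T_N\wto T$ if
\begin{enumerate}
\item $\|w\|_{H^1}\le\mathrm{const}\,(\|T_Nw\|+\|w\|)$ for all $w$ and all large $N$, with a constant independent of $N$;
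\item $T_Nw_N\to Tw$ in the sense of distributions whenever $w_N\to w$ weakly in $H^1$.
\end{enumerate}
Norm convergence implies $T_N\wto T$. If $T_N\wto T$ and $V_N\to V$ uniformly in $\V$, then $T_N+V_N\wto T+V$.

\begin{Lem}\label{L:weak}
If $T_N\in\Sigma$ and $T_N\wto T$, then $T\in\Sigma$ and $\cd(T,\V)\le\liminf\cd(T_N,\V)$.
\end{Lem}

\begin{proof}
Take $p+q$ orthonormal elements of $\Ker T_N$. They are bounded in $H^1$. Along a subsequence they converge, weakly in $H^1$ and strongly in $L^2$, to orthonormal elements of $\Ker T$. Hence $T\in\Sigma$.

Let $Z$ be a slice at $T$ and take a small sphere in $Z$ on which $T+z\notin\Sigma$. By the first part and compactness, $T_N+z\notin\Sigma$ on this sphere for all large $N$. By (A1), $Z$ is then a slice at $T_N$.
\end{proof}

\subsection{Brackets}
Let $\phi$ be a real function without critical points on a coordinate ball. Let $V_1,V_2\in\V$ have compact support in this ball. Set
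\[
 \sigma=c(d\phi),\qquad Q=i\,(V_2\sigma^{-1}V_1-V_1\sigma^{-1}V_2)\in\V .
\]

\begin{Lem}\label{L:bracket}
If a subspace $\V'\subset\V$ contains $e^{iN\phi}V_1$ and $e^{-iN\phi}V_2$ for all $N$, then $\cd(D,\V'+\CC Q)=\cd(D,\V')$.
\end{Lem}

\begin{proof}
Let $Z\subset\V'+\CC Q$ be a slice not contained in $\V'$. Write $Z=Z_0\oplus\CC(Q+Q_0)$ with $Z_0\subset\V'$ and $Q_0\in\V'$. Set
\[
 A_N=V_1e^{iN\phi}+V_2e^{-iN\phi},\qquad
 Y_N=i\sigma^{-1}\big(V_1e^{iN\phi}-V_2e^{-iN\phi}\big),
\]
and for $(z,s)\in Z_0\times\CC$ put
\[
 \rho(z,s)=D+z+s^2(Q_0+Q),\qquad \rho_N(z,s)=D+z+s^2Q_0+s\sqrt N\,A_N .
\]
As an operator from $H^1$ to $L^2$, we have $D\circ Y_N=-NA_N+O(1)$. Therefore, uniformly for bounded $(z,s)$,
\[
 \rho_N(z,s)\big(1+sN^{-1/2}Y_N\big)=D+z+s^2Q_0+s^2A_NY_N+O(N^{-1/2}).
\]
Now $A_NY_N-Q$ is a sum of two fixed sections multiplied by $e^{\pm2iN\phi}$. It is bounded and tends weakly to zero. So, if $(z_N,s_N)\to(z,s)$, the left side evaluated at $(z_N,s_N)$ tends to $\rho(z,s)$ in the sense of $\wto$. The factor $1+sN^{-1/2}Y_N$ is invertible for large $N$, so it does not change the dimension of the kernel.

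Choose a small sphere in $Z_0\times\CC$ on which $\rho\notin\Sigma$. By Lemma~\ref{L:weak} and compactness, $\rho_N\notin\Sigma$ on this sphere for large $N$. By (A1), the origin is isolated in $\rho_N^{-1}(\Sigma)$. But $\rho_N-D$ is a polynomial with values in $\V'$ which vanishes at the origin. Lemma~\ref{L:germ} gives $\cd(D,\V')\ge\dim Z$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:osc}}
Take $V_1=c(\alpha)$ and $V_2=c(\beta)$, where $\alpha$ has odd degree $j$ and $\beta$ has degree one. Since $\sigma^{-1}=-\sigma/|d\phi|^2$,
\[
 Q\equiv 2i\,|d\phi|^{-2}\,c(\alpha\wedge d\phi\wedge\beta)\mod\V_j .
\]
By a partition of unity, such sections span $\V_{j+2}/\V_j$. A slice in $\V_{j+2}$ thus lies in the span of $\V_j$ and finitely many of them. Applying Lemma~\ref{L:bracket} to each in turn, we get $\cd(D,\V_{j+2})=\cd(D,\V_j)$. The proposition follows by induction.\qed

\section{Reduction to a flat connection. Proof of Proposition~\ref{P:red}}\label{S:red}

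\subsection{The set $\G$}
Let $r=\cd(D,\V)$ and fix a slice $Z$ at $D$ of dimension $r$. Choose a small open ball $\BB\subset Z$ about $0$ and a small convex open neighborhood $\N$ of $D$ such that
\begin{equation}\label{E:bd}
 T+z\notin\Sigma\qquad\text{for all}\quad T\in\N,\ z\in\partial\BB .
\end{equation}
(If $r=0$, then $\BB=\{0\}$ and $\partial\BB=\emptyset$.) We take $\N$ so small that the elliptic estimate is uniform on it.

Call an operator $T$ \emph{thick} if $T\in\Sigma$ and $\cd(T,\V)\le r$. Set
\[
 \G=\{T\in\N:\ T+z\ \text{is thick for some }z\in\BB\}.
\]
Then $D\in\G$. By Lemma~\ref{L:weak} and \eqref{E:bd},
\begin{equation}\label{E:closed}
 T_N\in\G,\quad T_N\wto T\in\N\qquad\Longrightarrow\qquad T\in\G .
\end{equation}
Since $\N$ and $\BB$ can be taken arbitrarily small, it suffices to find an admissible connection $\n$, flat and irreducible on an open set, with $D(1,\n)\in\G$.

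\begin{Lem}\label{L:cont}
Let $\Omega\subset\CC$ be a connected open set containing $0$ and $1$, and let $\rho:\Omega\to\N$ be a holomorphic family. Suppose that
\[
 \rho(s)-B(s)\rho(0)B'(s)\in\V,
\]
where $B,B'$ are holomorphic families of invertible sections of $C^+$ with $B(0)=B'(0)=1$. If $\rho(0)\in\G$, then $\rho(1)\in\G$.
\end{Lem}

\begin{proof}
Let $\rho(0)+z_0$ be thick, and suppose that $\rho(1)\notin\G$. By \eqref{E:bd} and (A1), there are only finitely many $z\in\BB$ with $\rho(1)+z\in\Sigma$. At each of these operators there is a slice of dimension $r+1$. Let $F\subset\V$ be a finite-dimensional space containing all these slices.

Let $\Omega'$ be a connected neighborhood of $\Omega\times\{0\}$ in $\Omega\times F$ on which $\rho(s)+w\in\N$. Consider
\[
 X=\{(s,w,z)\in\Omega'\times\BB:\ \rho(s)+w+z\in\Sigma\}.
\]
The projection $X\to\Omega'$ is proper with finite fibers, again by \eqref{E:bd} and (A1). We have
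\[
 B(s)^{-1}\big(\rho(s)+w+z\big)B'(s)^{-1}=\rho(0)+z_0+\psi(s,w,z),
\]
where $\psi$ is holomorphic with values in $\V$ and vanishes at $(0,0,z_0)$. By Lemma~\ref{L:germ}, $X$ has codimension at most $r$ at this point. Hence $\dim X\ge\dim\Omega'$, and by (A4) the projection is onto.

In particular, $X_1=X\cap\{s=1\}$ projects onto a neighborhood of $0$ in $F$. So $X_1$ has dimension at least $\dim F$ at some point with $w=0$. There its codimension in $F\times Z$ is at most $r$. This contradicts (A2), because $F$ contains a slice of dimension $r+1$ at that point.
\end{proof}

Taking $B=B'=1$ and using the convexity of $\N$, we obtain
\begin{equation}\label{E:shift}
 T\in\G,\quad T'\in\N,\quad T'-T\in\V\qquad\Longrightarrow\qquad T'\in\G .
\end{equation}
The next lemma lets us change the symbol as well.

\begin{Lem}\label{L:metric}
Let $\n$ be admissible and $D(1,\n)\in\G$. Then $D(b,\n)\in\G$ for all $b$ sufficiently close to $1$ in the uniform norm.
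\end{Lem}

\begin{proof}
We pass from $1$ to $b$ in a bounded number of moves. In each move the coefficients change by an amount which tends to zero uniformly with $\sup|b-1|$. So all operators below lie in $\N$. Suppose that we have reached $T=D(a,\n)=\sum c_j\n_{e_j}\in\G$.

\emph{Step 1. Scaling and rotation.} Let $\lambda$ be a real function close to $1$ and let $A$ be a small skew-symmetric endomorphism of $TM$. Apply Lemma~\ref{L:cont} to the families $\lambda^sT$ and $D(ae^{sA},\n)$, $|s|<2$. The second is conjugate to $T$ modulo $\V$, by the spin lift of a rotation. We get $D(\lambda a,\n)\in\G$ and $D(ae^A,\n)\in\G$.

\emph{Step 2. Scaling two directions.} Let $\phi$ be a real function without critical points on a coordinate ball, and suppose that $d\phi(e_1)=d\phi(e_2)=0$ there. Let $\lambda$ be close to $1$, with $\lambda-1$ compactly supported in the ball. We claim that replacing $e_1,e_2$ by $\lambda e_1,\lambda e_2$ keeps $T$ in $\G$.

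Let $\chi_1,\chi_2$ be uniformly small functions with compact support in the ball. Set $\alpha_N=\chi_1e^{iN\phi}+\chi_2e^{-iN\phi}$ and
\[
 \rho_N(s)=T+(\cos s\alpha_N-1)(c_1\n_{e_1}+c_2\n_{e_2})
   +\sin s\alpha_N\,(c_2\n_{e_1}-c_1\n_{e_2}).
\]
Conjugation by $B(s)=\exp(\tfrac12s\alpha_Nc_1c_2)$ rotates $c_1,c_2$ through the angle $s\alpha_N$ and fixes the other $c_j$. Since $\n$ preserves $C^+$, it follows that $\rho_N(s)-B(s)TB(s)^{-1}\in\V$. Also $\rho_N(s)\in\N$ for $|s|<2$ and all $N$. By Lemma~\ref{L:cont}, $\rho_N(1)\in\G$.

As $N\to\infty$, the function $\sin\alpha_N$ tends weakly to $0$, and $\cos\alpha_N$ tends weakly to $J(\chi_1\chi_2)$, where
\[
 J(y)=\sum_{l\ge0}\frac{(-y)^l}{(l!)^2}.
\]
The derivatives of these functions along $e_1$ and $e_2$ are bounded, because $e_1\phi=e_2\phi=0$, and they converge weakly too. We integrate by parts along $e_1,e_2$ and use that a weakly convergent sequence in $H^1$ converges strongly in $L^2$. This gives
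\[
 \rho_N(1)\ \wto\ T+\big(J(\chi_1\chi_2)-1\big)(c_1\n_{e_1}+c_2\n_{e_2}).
\]
By \eqref{E:closed} the limit lies in $\G$. To get $J(\chi_1\chi_2)=\lambda$, put $f=J^{-1}(\lambda)$ and $\delta=\sup|f|^{1/2}$. If $f\not\equiv0$, take $\chi_1=f/\delta$ and $\chi_2=\delta\chi$, where $0\le\chi\le1$ is a cut-off function equal to $1$ on the support of $f$. This proves the claim.

\emph{Step 3. Changing the metric.} Choose the $g_a$-orthonormal frame so that $e_1,\dots,e_{2n-1}$ span $\Ker d\phi$. Since $2n-1\ge3$, we can apply Step~2 successively to the pairs
\[
 (e_1,e_2),\ (e_2,e_3),\ \dots,\ (e_{2n-1},e_1).
\]
This multiplies each of these vectors by $\lambda^2$. Then we multiply the operator by $\lambda^{-2}$, using Step~1. The metric $g_a$ is replaced by $g_a+(\lambda^4-1)\,d\phi^2/|d\phi|^2_{g_a}$. Thus we may add $f\,d\phi^2$ to the metric, for any small real $f$ compactly supported in the ball.

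Fix a finite cover of $M$ by coordinate balls and a partition of unity. In each ball the tensors $d(x^i+x^j)^2$, $i\le j$, form a basis of the symmetric $2$-tensors. Hence $g_b-g=\sum f_\nu\,d\phi_\nu^2$, with a fixed finite set of functions $\phi_\nu$ and with $\sup|f_\nu|=O(\sup|b-1|)$. Adding these terms one by one, we reach $D(a,\n)\in\G$ with $a$ close to $1$ and $g_a=g_b$. Then $b=ae^A$ with $A$ small and skew-symmetric, and Step~1 completes the proof.
\end{proof}

\subsection{Collapsing a tube}
Let $\gamma\subset M$ be an embedded circle. Fix a non-increasing smooth function $\chi$ equal to $1$ on $[0,1/3]$ and to $0$ on $[2/3,\infty)$. For small $\delta>0$ and $t\in[0,1]$ define $f_t:M\to M$ by
\[
 f_t(\exp\nu)=\exp\big((1-t\chi(|\nu|/\delta))\,\nu\big)
\]
for normal vectors $\nu$ to $\gamma$ with $|\nu|<\delta$, and by the identity elsewhere. For $t<1$ this is a diffeomorphism, while $f_1$ maps a neighborhood of $\gamma$ onto $\gamma$. We have $|\partial_tf_t|=O(\delta)$ and $|df_t|=O(1)$.

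Let $\n$ be admissible. Parallel transport along the paths $t\mapsto f_t(x)$ identifies $f_t^*\E$ with $\E$, and $f_t^*T^*M$ with $T^*M$, compatibly with the Clifford action. So $f_t^*\n$ becomes an admissible connection $\n^t$ on $\E$. The derivative $\partial_t\n^t$ is the curvature of $\n$ evaluated on $(\partial_tf_t,\,df_t\,\cdot)$. Hence
\begin{equation}\label{E:delta}
 \sup|\n^t-\n|=O(\delta),\qquad 0\le t\le1 .
\end{equation}
The connection $\n^1$ is flat near $\gamma$, where $f_1$ has rank one.

\begin{Lem}\label{L:collapse}
If $D(1,\n)\in\G$ and $\delta$ is small enough, then $D(1,\n^1)\in\G$.
\end{Lem}

\begin{proof}
By \eqref{E:delta}, $T_t=D(1,\n^t)$ lies in $\N$ for all $t\in[0,1]$. The set of $t$ with $T_t\in\G$ contains $0$ and is closed by \eqref{E:closed}. It suffices to show that, together with any $t<1$, it contains all $t'$ close to $t$.

For $t<1$, let $P_t$ be the invertible map on sections given by pull-back under $f_t$ followed by the identification $f_t^*\E\cong\E$. Put $P=P_{t'}P_t^{-1}$. It is induced by a bundle automorphism covering a diffeomorphism, and this automorphism tends to the identity in $C^\infty$ as $t'\to t$. It carries $\n^t$ to $\n^{t'}$. Conjugation by $P$ preserves $\V$, and it takes orthonormal families $c(f^j)$ to families of the same kind. Consequently
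\[
 P^{-1}T_{t'}P=D(b,\n^t),\qquad\text{where }b\to1\text{ as }t'\to t .
\]
By Lemma~\ref{L:metric}, for $t'$ close to $t$ there is $z\in\BB$ such that $D(b,\n^t)+z$ is thick. Conjugation by $P$ preserves thickness, so $T_{t'}+V'+z$ is thick, where $V'=PzP^{-1}-z\in\V$. As $t'\to t$, we have $V'\to0$ uniformly in $z\in\BB$. Hence $T_{t'}+V'\in\G$, and $T_{t'}\in\G$ by \eqref{E:shift}.
\end{proof}

\subsection{Proof of Proposition~\ref{P:red}}
Fix $x_0\in M$. Since $\E$ is irreducible, $\End\E_{x_0}$ is generated by $C_{x_0}$ and the holonomies along finitely many loops $\gamma_1,\dots,\gamma_l$. This property survives small changes of the holonomies. As $\dim M\ge3$, we may therefore assume that each $\gamma_j$ is a smooth embedded circle through $x_0$.

Starting with $\n^\E$, apply Lemma~\ref{L:collapse} to $\gamma_1,\dots,\gamma_l$ in turn. If a connection is flat on an open set $U'$, its pull-back by $f_1$ is flat on $f_1^{-1}(U')$. The map $f_1$ moves points by at most $\delta$. So, for small $\delta$, flatness near the circles already treated is preserved.

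We end with an admissible connection $\n$ such that $D(1,\n)\in\G$ and $\n$ is flat on a connected neighborhood $U$ of $\bigcup\gamma_j$. By \eqref{E:delta} we can keep $\n$ uniformly as close to $\n^\E$ as we wish. Then $\n$ is flat and irreducible on $U$.\qed

\section{The second variation. Proof of Proposition~\ref{P:flat}}\label{S:flat}

Let $T$ be as in Proposition~\ref{P:flat}, with $\n$ flat and irreducible on $U\ni x_0$. In this section $V,V'$ denote variable elements of $\V$. By \eqref{E:Phi},
\[
 \Phi(V)=\Phi_1(V)-\tfrac12\Phi_2(V,V)+O(\sup|V|^3),
\]
where $\Phi_1(V)=\pi V|_{\Ker T}$ and $\Phi_2(V,V')=\pi(VGV'+V'GV)|_{\Ker T}$.

\begin{Lem}\label{L:rank}
For every non-zero linear functional $\ell$ on $\cH$, the symmetric bilinear form $\ell\circ\Phi_2$ on $\V$ has infinite rank.
\end{Lem}

\begin{proof}
Interchanging the signs if necessary, we may assume that $\ell$ is non-zero on $\Hom(\Ker T^+,\Ker(T^+)^*)$. On this space $\ell(A)=\sum_i\langle Au_i,v_i\rangle$, with linearly independent $u_i\in\Ker T^+$ and linearly independent $v_i\in\Ker(T^+)^*$. Set
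\[
 h(y,x)=\sum_iu_i(y)\otimes v_i(x)^*\in\Hom(\E^-_x,\E^+_y).
\]
Let $U_0\subset U$ be a small ball about $x_0$. By unique continuation, the $u_i$ and the $v_i$ remain independent on $U_0$. Hence $h\not\equiv0$ on $U_0\times U_0$. We assume that $\ell\circ\Phi_2$ has finite rank and derive a contradiction.

Parallel transport trivializes $\E$ over the universal cover $\widetilde U$ of $U$, and over $U_0$, which we regard as a subset of $\widetilde U$. In this trivialization $\E=S\otimes W$ with constant $S$ and $W$, we have $C=\End S\otimes1$, and $T^+=T_S\otimes1$ for an operator $T_S$ from $S^+$ to $S^-$. Put
\[
 \kappa(y,x)=\tr_Wh(y,x)\in\Hom(S^-,S^+).
\]
As a function of $y$ it satisfies $T_S\kappa=0$.

\emph{Step 1. A smooth kernel.} Restrict $\ell\circ\Phi_2$ to sections $V,V'$ of $\Hom(S^+,S^-)$ with compact support in $U_0$. On $U_0\times U_0$ the kernel of the Green operator of $T^+$ equals $G_0(x,y)\otimes1$ plus a smooth function, where $G_0$ is a parametrix of $T_S$. So, off the diagonal and modulo a smooth function, our bilinear form has the Schwartz kernel
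\begin{equation}\label{E:ker}
 G_0(x,y)\otimes\kappa(y,x)+\kappa(x,y)\otimes G_0(y,x).
\end{equation}
Here $X\otimes Y$ is paired with $V(x)\otimes V'(y)$ by the non-degenerate pairing $\tr(VXV'Y)$.

Each functional $\ell\Phi_2(V,\cdot)$ is given by a smooth section. A symmetric form of finite rank is a finite sum of products of such functionals. Hence \eqref{E:ker} extends smoothly across the diagonal.

\emph{Step 2. The function $\kappa$ vanishes to infinite order on the diagonal.} Otherwise, let $m\ge0$ be the lowest order of a derivative of $\kappa$ which is non-zero somewhere on the diagonal, say at $(x,x)$. Use coordinates which are orthonormal at $x$. Then
\[
 \kappa(x+\xi,x)=H(\xi)+O(|\xi|^{m+1}),\qquad
 \kappa(x,x+\xi)=H(-\xi)+O(|\xi|^{m+1}),
\]
where $H\ne0$ is a homogeneous polynomial of degree $m$. Let $\mathsf D=\sum c_j\partial_{\xi_j}$ be the Euclidean Dirac operator. From $T_S\kappa=0$ we get $\mathsf DH=0$. In particular, $H$ is harmonic.

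Up to a non-zero constant, $G_0(x+\xi,x)$ and $-G_0(x,x+\xi)$ both equal $c(\xi)|\xi|^{-2n}+o(|\xi|^{1-2n})$. The leading term of \eqref{E:ker} at $y=x+\xi$ is therefore a non-zero multiple of
\[
 |\xi|^{-2n}\big(c(\xi)\otimes H(\xi)-\epsilon\,H(\xi)\otimes c(\xi)\big),\qquad\epsilon=(-1)^m .
\]
A homogeneous leading term of a smooth function is a polynomial. Since $n\ge2$, we conclude that, as polynomials,
\begin{equation}\label{E:cong}
 c(\xi)\otimes H\equiv\epsilon\,H\otimes c(\xi)\mod|\xi|^4 .
\end{equation}

For $X\in\Hom(S^-,S^+)$ put $t_j(X)=-2^{1-n}\tr_{S^-}(c_jX)$. Since $n\ge2$, the products $c_jc_l$ with $j\ne l$ are traceless on $S^-$. So $t_j(c(\xi))=\xi_j$. The polynomial $\lambda_j=t_j(H)$ is harmonic and homogeneous of degree $m$. Applying $t_j$ to the first factor in \eqref{E:cong}, we get
\begin{equation}\label{E:cong2}
 \xi_jH\equiv\epsilon\,\lambda_j\,c(\xi)\mod|\xi|^4 .
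\end{equation}
Applying $\mathsf D$ gives
\[
 c_jH\equiv\epsilon\big(c(d\lambda_j)\,c(\xi)-2n\lambda_j\big)\mod|\xi|^2 .
\]
Take the trace and use Euler's identity. We obtain $\lambda_j\equiv\epsilon(m+2n)\lambda_j$ modulo $|\xi|^2$, so $|\xi|^2$ divides $\lambda_j$. A harmonic polynomial divisible by $|\xi|^2$ is zero. Hence $\lambda_j=0$. Now \eqref{E:cong2} shows that $|\xi|^2$ divides $H$, so $H=0$. This is a contradiction.

\emph{Step 3. Holonomy.} By Step~2 and unique continuation, $\kappa(y,x)=0$ for all $x\in U_0$ and all $y\in\widetilde U$. Equivalently, $\tr(A\,h(y,x))=0$ for all $A\in\End S\otimes1$. A deck transformation applied to $y$ multiplies $h(y,x)$ on the left by the corresponding holonomy operator $\Pi$. Therefore
\[
 \tr\big(A\,\Pi\,h(y,x)\big)=0,\qquad x,y\in U_0,
\]
for all such $A$ and $\Pi$. The holonomy normalizes $\End S\otimes1$, so the products $A\,\Pi$ span an algebra. By irreducibility this algebra is $\End(S\otimes W)$. Thus $h\equiv0$ on $U_0\times U_0$, which is the required contradiction.
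\end{proof}

\subsection{Proof of Proposition~\ref{P:flat}}
We construct $V_1,\dots,V_{2pq}\in\Ker\Phi_1$ such that $\Phi_2(V_i,V_j)=0$ for $i\ne j$, and the vectors $h_i=\Phi_2(V_i,V_i)$ form a basis of $\cH$.

Suppose that $V_1,\dots,V_j$ have been chosen and $j<2pq$. Take $\ell\ne0$ vanishing on $h_1,\dots,h_j$. The conditions $\Phi_1(V)=0$ and $\Phi_2(V_i,V)=0$, $i\le j$, define a subspace of finite codimension in $\V$. By Lemma~\ref{L:rank}, the quadratic form $\ell\Phi_2(V,V)$ is not identically zero on it. Let $V_{j+1}$ be an element of this subspace at which the form is non-zero.

With this choice,
\[
 \Phi\Big(\sum z_iV_i\Big)=-\tfrac12\sum z_i^2h_i+O(|z|^3),
\]
which has an isolated zero at $z=0$. So the $V_i$ span a slice of dimension $2pq$.\qed

\section{Degenerate curvature. Proof of Theorem~\ref{T:deg}}\label{S:deg}

The first half of the argument is the Lichnerowicz estimate of \cite{Br1,MM}, in which we keep the anti-holomorphic derivatives. These are then used to prevent concentration on $M_0$.

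\subsection{An almost complex structure}
At each point, $\omega=\sum_j\mu_j\,f^j\wedge f^{j+n}$ in a suitable orthonormal coframe. Since $\omega^n\ge0$, we can arrange that $0\le\mu_1\le\dots\le\mu_n$ and that the almost complex structure $Jf_j=f_{j+n}$ defines the orientation of $M$. Set $\tau=\sum\mu_j$.

Off $M_0$, the structure $J$ is determined by the polar decomposition of $\omega$, and so is smooth. Near $M_0$ the eigenvalue $\mu_1$ is separated from the others, by the rank assumption. So the plane field $K$ spanned by $f_1,f_{n+1}$ is smooth there. On $K^\perp$ the structure $J$ is again given by the polar decomposition, and on $K$ it is determined by the metric and the orientation. Hence $J$ is smooth on $M$. Along $M_0$ we have $K=\Ker\omega$.

\subsection{The basic estimate}
Let $\n$ be the connection on $\E\otimes\L^k$ and let $\n''$ be its $(0,1)$-part. All constants below are independent of $k$. For a fixed vector field $w$ of type $(1,0)$, integration by parts gives
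\begin{equation}\label{E:comm}
 \|\n_ws\|^2=\|\n_{\bar w}s\|^2+k\,\langle F^\L(w,\bar w)s,s\rangle
   +O\big(\|\n''s\|\,\|s\|+\|s\|^2\big).
\end{equation}
Indeed, the first order errors have the form $\langle\n_Ys,s\rangle$ with fixed vector fields $Y$. If $Y$ is of type $(1,0)$, one more integration by parts turns this term into $-\langle s,\n_{\bar Y}s\rangle+O(\|s\|^2)$.

We sum \eqref{E:comm} over local unitary frames, using a partition of unity. This gives
\[
 \|\n s\|^2=2\|\n''s\|^2+k\langle\tau s,s\rangle+O\big(\|\n''s\|\,\|s\|+\|s\|^2\big).
\]
By the Lichnerowicz formula \cite[Theorem~3.52]{BGV}, $D_k^2=\n^*\n+k\,c(F^\L)+O(1)$. On $\E^-$ the eigenvalues of $c(F^\L)$ are the sums $\sum\pm\mu_j$ with an odd number of plus signs, so they are at least $2\mu_1-\tau$. Hence
\begin{equation}\label{E:basic}
 \|\n''s\|^2+2k\langle\mu_1s,s\rangle\le\|D_ks\|^2+\mathrm{const}\,\|s\|^2,
 \qquad s\in\Gamma(M,\E^-\otimes\L^k).
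\end{equation}

\subsection{Proof of Theorem~\ref{T:deg}}
Suppose that, along a sequence $k\to\infty$, there are $s_k\in\Gamma(M,\E^-\otimes\L^k)$ with $\|s_k\|=1$ and $\|D_ks_k\|$ bounded. Passing to a subsequence, we may assume that the measures $|s_k|^2\,d\mathrm{vol}$ converge weakly to a probability measure $\nu$. By \eqref{E:basic}, $\nu$ is supported on $M_0$.

Let $x\in M_0\cap Y_i$, and let $Y_i=\{t=0\}$ near $x$. By the transversality assumption, there is a real vector field $X$ tangent to $K$, supported near $x$, with $Xt\ge0$ everywhere and $Xt>0$ at $x$. For $w=X-iJX$ we have $F^\L(w,\bar w)=2\mu_1|X|^2$. So \eqref{E:comm} and \eqref{E:basic} show that $\|\n_ws_k\|$ and $\|\n_{\bar w}s_k\|$ are bounded. Hence $\|\n_Xs_k\|$ is bounded. Integrating by parts and passing to the limit, we get
\[
 \Big|\int Xf\,d\nu\Big|\le\mathrm{const}\,\sup|f|
\]
for every smooth function $f$ defined near the support of $X$.

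Take $f=\varepsilon\arctan(t/\varepsilon)$ and let $\varepsilon\to0$. By dominated convergence, $\int_{\{t=0\}}Xt\,d\nu=0$. So a neighborhood of $x$ in $Y_i$ has measure zero. Countably many such neighborhoods cover $M_0$. Hence $\nu(M_0)=0$, a contradiction.\qed

\end{document}
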